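# Sampling long-lived trajectories in mixed phase spaces: unbiased methods and their cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sticking to regular islands gives the survival probability of an open Hamiltonian map a tail $S(T)\sim T^{-\gamma}$, and direct sampling then needs of order $T^{\gamma}$ iterations to estimate it. We construct unbiased samplers that need no knowledge of the islands, and we prove bounds on their cost. For volume-preserving maps in any dimension with $1<\gamma\le2$, the cost is $TG$ up to logarithms, where $G\le T^{\gamma-1}$ measures gaps between the lifetimes of neighbouring trajectories. A matching lower bound holds for black-box methods. For smooth maps, including the standard map at every parameter, we reproduce the output of direct sampling exactly at a vanishing fraction of its cost. This fraction is a negative power of $T$ if the tail is a power law and the chaotic region is a fat fractal. For the Pomeau–Manneville map with any exponent, a bounded number of trajectories suffices.

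**A chaotic trajectory can remain near an island of regular motion for a very long time. Such trajectories control transport, but a simulation seldom finds them. Because Hamiltonian dynamics preserves volume, a long trajectory can be sampled from any of its points, and it is much easier to hit in the middle than at its beginning. The price is that many trial points fall inside islands, where they look like long trajectories and never leave. We show how to stop paying for these points without biasing the result.**

## I. Introduction

We study how much computation is needed to estimate the probability $S(T)$ that a trajectory of a weakly chaotic open system survives until time $T$. Simulations of Hamiltonian maps with mixed phase space give $S(T)\sim T^{-\gamma}$, typically with $\gamma$ between $1.3$ and $1.6$ [3–6]. Power laws also occur in higher dimensions [7], and sharply divided phase spaces give $\gamma=2$ [8].

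Leitão, Lopes and Altmann [1] extended their Metropolis–Hastings framework [2] to this problem. For the quadratic Pomeau–Manneville map they found numerically that a round trip to escape time $T$ takes of order $\ln^2T$ trajectories. For the standard map their acceptance rate vanished, and they posed efficient sampling in mixed phase spaces of arbitrary dimension as an open problem. The survival Monte Carlo method of Frahm and Shepelyansky [5] reaches very long times by cloning trajectories with small random displacements. It has no error bound, and its authors report that the displacements can produce an artificial saturation of $S(T)$. We know of no earlier unbiased method that provably beats direct sampling when the islands are unknown.

Section II isolates the obstacle created by the islands. Section III gives four results:

1. For every Pomeau–Manneville exponent, $O(1)$ trajectories give a bounded relative error (Theorem 1).
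2. In a mixed phase space of any dimension, the cost is nearly linear in $T$ unless the lifetimes of neighbouring trajectories have large gaps (Theorem 2).
3. The dependence on these gaps is optimal for black-box methods (Theorem 3).
4. For the standard map, direct sampling is always beaten asymptotically. The gain is a power of $T$ under two numerically supported scaling laws (Theorem 4).

## II. Volume preservation and importance sampling

Let $F$ be an invertible map of the torus $\Omega=\mathbb T^d$ that preserves the volume $\mu$, with $\mu(\Omega)=1$. Let $\Lambda$ be an exit region of positive volume. We use the maximum norm, so balls are boxes. As in Ref. [1], initial conditions are uniform on $F(\Lambda)$, and $t_e(x)=\min\{t\ge0:F^t(x)\in\Lambda\}$. Put

$$\Gamma_T=\{x\in F(\Lambda):t_e(x)\ge T\},\qquad u(T)=\mu(\Gamma_T)=\mu(\Lambda)S(T).$$

Throughout, $T\ge3$, and $C,c$ denote positive constants independent of $T$. Where we assume a power law, we mean

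$$u(t)\le Ct^{-\gamma}\ \text{ for all } t\ge1,\qquad u(T)\ge cT^{-\gamma},\qquad 1<\gamma\le2. \tag{1}$$

An evaluation of $F$ or $F^{-1}$, a random draw, and an operation on real numbers each count as one step. Rounding errors are not analysed. If one run of an algorithm returns an unbiased estimate $Z$, we define

$$\text{work}=\mathbb E[\text{cost of one run}]\;\frac{\mathbb E[Z^2]}{\mathbb E[Z]^2}.$$

Averaging independent runs gives root-mean-square relative error $\varepsilon\le1$ at expected cost at most $2\,\text{work}/\varepsilon^2$. Direct sampling has work of order $1/S(T)$. Computing a single surviving trajectory already takes $T$ steps.

Our constructions for volume-preserving maps follow three steps.

**1. Decompose the phase space into excursions.** For $x\in\Gamma_1$, the *excursion* of $x$ is the sequence $x,F(x),\dots,F^{t_e(x)-1}(x)$. It is finite almost surely, by Poincaré recurrence. Up to a null set, the excursions and $\Lambda$ partition the accessible region $A=\bigcup_{k\ge0}F^k(\Lambda)$. The *lifetime* $\ell(y)$ is the number of points in the excursion through $y$. We set $\ell=0$ on $\Lambda$ and $\ell=\infty$ on the trapped set $\Omega\setminus A$. Iterating $y$ backward to $\Lambda$ and then forward finds $\ell(y)$ in $\ell(y)+1$ evaluations.

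We measure a set of excursions by the volume of their starting points. *Any other measurable choice of one point per excursion gives the same measure*, because the change of points is injective and is piecewise an iterate of $F$. This is the tower argument of Kac [9,10]. It gives $\sum_{t\ge1}u(t)\le1$. Under (1), summing over dyadic ranges of $\ell$ gives

$$V(s):=\mu\{s<\ell<\infty\}\le Cs^{1-\gamma},\qquad s\ge1. \tag{2}$$

**2. Start anywhere along the excursion.** Let $B_T$ consist of the first $T$ points of all excursions with $\ell\ge T$. Then

$$\mu(B_T)=T\,u(T), \tag{3}$$

and membership in $B_T$ is decided with at most $\min(\ell,T)+1$ evaluations. For uniform $y$, the estimator $\mathbf 1_{B_T}(y)/T$ is unbiased and needs about $T$ times fewer samples than direct sampling. Averaging an importance sampler along orbits is an established idea [11,12].

**3. Avoid paying for trapped points.** Suppose trapped points are absent, or can be recognised at once as in mushroom billiards. By (2), a run then costs $O(T^{2-\gamma})$, or $O(\ln T)$ if $\gamma=2$. The work is therefore $O(T)$, or $O(T\ln T)$ if $\gamma=2$. If the trapped set is unknown and has positive volume, each trapped point costs $T$ steps and the whole gain is lost. Sections III B and III C address this loss.

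## III. Effect of weak chaos on the cost of sampling

We begin with the one-dimensional problem of Ref. [1], which has no islands, and then turn to mixed phase spaces.

### A. Pomeau–Manneville map

Let $F(x)=x+x^z \bmod 1$ with $z>1$. In this subsection $\gamma=1/(z-1)$ may be any positive number. The exit region $\Lambda$ is any interval of positive length bounded away from $0$. Initial conditions are uniform on $[0,1)$, so $S(T)=|\{t_e\ge T\}|$. Tails of such open maps were analysed in Ref. [13]. We force one long laminar phase, adapting a standard strategy for sums of independent heavy-tailed variables [14].

Define $\zeta_0=1$ and $\zeta_n+\zeta_n^z=\zeta_{n-1}$. On $[\zeta_n,\zeta_{n-1})$ put $\tau=n$ and $\Phi=F^n$. Every branch of $\Phi$ is onto $[0,1)$. A *cylinder of rank $i$* is the domain $I$ of a branch of $\Phi^i$. We use the classical estimates [15]

$$\zeta_n\asymp(n+1)^{-\gamma},\qquad \inf\Phi'>1,\qquad \Delta^{-1}\le |I|\,(\Phi^i)'(x)\le\Delta\quad(x\in I), \tag{4}$$

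where $\Delta$ is independent of $i$ and $I$. The Appendix proves them.

For $i\ge0$ set

$$\pi_i=\frac1{(i+1)(i+2)},\qquad T_i=\lceil T\pi_i\rceil,\qquad s_i=\zeta_{T_i-1}\le C(T\pi_i)^{-\gamma}.$$

Let $i_*(x)$ be the first $i$ with $\tau(\Phi^ix)\ge T_i$, or equivalently $\Phi^ix<s_i$. It exists because $T_i=1$ for large $i$. Since $\sum\pi_i=1$, the phases before $i_*$ last less than $T$ in total. One run is as follows.

1. Draw $i$ with probability $\pi_i$, and draw $\xi$ uniformly. Return $0$ as soon as iteration shows that $i_*(\xi)<i$.
2. Let $I$ be the cylinder of rank $i$ containing $\xi$. Draw $x'$ uniformly in $[0,s_i)$, and let $x\in I$ solve $\Phi^i(x)=x'$.
3. Return $Z=\mathbf 1\{t_e(x)\ge T\}/[\pi_iq_i(x)]$, where $q_i(x)=|I|(\Phi^i)'(x)/s_i$.

**Theorem 1.** *For every $z>1$ and every such $\Lambda$, we have $\mathbb E[Z]=S(T)$ and $\mathbb E[Z^2]\le C\,S(T)^2$. One run costs $O(T)$ evaluations of $F$ and of its inverse branches.*

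*Proof.* Given $i$, the point $x$ has density $q_i$ on $\{i_*=i\}$. These sets partition the interval up to a null set, so $Z$ is unbiased. Finding $s_i$, $I$, $x$ and $q_i(x)$, and testing survival, each take $O(T)$ steps.

By (4), $\Lambda$ contains a cylinder $I_0$ of some rank $r$. If $i_*(x)=i$ and $t_e(x)\ge T$, then $\Phi^{kr}x\notin I_0$ for $0\le k<\lfloor i/r\rfloor$. This condition selects a union of rank-$i$ cylinders of total length at most $\rho^{\lfloor i/r\rfloor}$, where $\rho=1-|I_0|/\Delta<1$. In each of them, the condition $\Phi^ix<s_i$ holds on a fraction at most $\Delta s_i$. Since $1/q_i\le\Delta s_i$,

$$\mathbb E[Z^2]\le\Delta^2\sum_i\frac{s_i^2}{\pi_i}\,\rho^{\lfloor i/r\rfloor}\le CT^{-2\gamma}.$$

Finally, choose $n_0$ with $\zeta_{n_0}\le\inf\Lambda$. Every $x<\zeta_{T+n_0}$ survives until $T$, so $S(T)\ge cT^{-\gamma}$. ∎

The $\ln^2T$ trajectories observed in Ref. [1], for $z=2$ and one exit region, are thus replaced by a proved $O(1)$ for all $z$.

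### B. Maps with mixed phase space

We return to the setting of Sec. II. A trapped point cannot be recognised from a short piece of its own orbit, so we also watch its neighbours. We continue only while they keep escaping. Late escapes occupy little volume, by (2), so this permission is seldom given.

Perturbations on many scales were used to *find* long trajectories in Ref. [16], and random truncation with reweighting is a standard way to remove bias [17]. Here the neighbours serve only to decide when to stop.

Fix $0<a\le1$ and integers $J,k\ge1$. One run is as follows.

1. Draw $y$ uniformly in $\Omega$. For each $j=1,\dots,J$, draw $k$ independent uniform points in the box of radius $2^{-j}$ around $y$. Together with $y$, they form a *cloud* of $n=kJ+1$ points.
2. Draw an independent number $m\ge1$ with $\Pr(m\ge s)=s^{-a}$ for $s\ge1$.
3. Compute the lifetimes of all points in parallel, with a common clock $t=1,\dots,T$. Abandon the cloud and return $0$ as soon as $t>mt_*$. Here $t_*$ is the largest lifetime recorded before time $t$, and initially $t_*=1$.

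List the lifetimes of the cloud that lie in $[1,T)$ as $t_1\le\dots\le t_p$, and put $t_0=1$ and $t_{p+1}=T$. Define the *gap*

$$g=\max_{0\le i\le p}\frac{t_{i+1}}{t_i}\in[1,T].$$

The cloud avoids being abandoned exactly when $g\le m$. In that case we know both $g$ and whether $y\in B_T$. The output is

$$Z=\frac{g^a}{T}\,\mathbf 1\{g\le m\}\,\mathbf 1_{B_T}(y).$$

**Theorem 2.** *Let $G=\mathbb E[g^a\mid y\in B_T]$. For every invertible volume-preserving map with $u(T)>0$,*

$$\mathbb E[Z]=u(T),\qquad \mathbb E[Z^2]=G\,u(T)/T.$$

*If (1) holds and $\gamma-1\le a\le1$, then*

$$\text{work}\le C\,n^2\,G\,T\ln^2T. \tag{5}$$

*The constant depends only on $\gamma$ and the constants in (1), and not on the dimension.*

*Proof.* Given the cloud, the event $g\le m$ has probability $g^{-a}$. Both moments now follow from (3).

A run costs at most $Cn\min(T,mt_p)$. Averaging over $m$ gives

$$\mathbb E_m\min(T,mt_p)=t_p+\int_{t_p}^T\Big(\frac{t_p}{s}\Big)^ads\le t_p^a\,T^{1-a}(1+\ln T).$$

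The points of the cloud are dependent, but *each is uniformly distributed on $\Omega$*. Bounding the maximum by the sum and applying (2) to dyadic ranges,

$$\mathbb E[t_p^a]\le1+n\int_{\{\ell<T\}}\ell^a\,d\mu\le Cn\,T^{a+1-\gamma}\ln T.$$

Trapped points do not enter this integral. The expected cost is thus at most $Cn^2T^{2-\gamma}\ln^2T$. Multiplying by $G/[Tu(T)]\le CGT^{\gamma-1}$ gives (5). ∎

The same argument shows $\mathbb E[Zf(x)]=\int_{\Gamma_T}f\,d\mu$ for any bounded observable $f$, where $x$ starts the excursion through $y$. The choice $a=1$ needs no knowledge of $\gamma$. The choice $a=\gamma-1$ gives $G\le T^{\gamma-1}$, so the method never loses more than a factor $Cn^2\ln^2T$ against direct sampling.

We next give a condition under which $G$ is bounded. For $b\ge2$, say that $y$ has a *ladder of ratio $b$* if the following holds for every $t\in[b,T]$. At some scale $j\le J$, a fraction at least $1/b$ of the box of radius $2^{-j}$ around $y$ has lifetime in $[t/b,t)$. The scale may depend arbitrarily on $y$ and $t$, and the algorithm need not know it.

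**Corollary.** *Assume (1), and take $a=1$ and $k=\lceil2b\ln T\rceil$. If every point of $B_T$ has a ladder of ratio $b$, then*

$$\text{work}\le Cb^3J^2\,T\ln^4T.$$

*If this holds only outside a fraction $\varepsilon\in[1/T,1]$ of $B_T$, then $\varepsilon^{-2}$ times this cost gives mean absolute relative error at most $5\varepsilon$.*

*Proof.* Let $y$ have a ladder. For each power of two $t\in[b,T]$, the cloud misses the window $[t/b,t)$ with probability at most $e^{-k/b}\le T^{-2}$. Hence it meets all these windows with probability at least $1-1/T$.

In that event $g\le2b$. Indeed, if $t_{i+1}>2bt_i$, a power of two $t\in(bt_i,2bt_i]$ would have an empty window. Therefore $G\le2b+1$, and (5) applies.

For the second claim, split $Z$ according to whether $g\le2b$. The part with $g\le 2b$ has second moment at most $2b\,u(T)/T$. Averaging $\lceil2b/(\varepsilon^2Tu(T))\rceil$ runs reduces its standard deviation to $\varepsilon u(T)$. The other part is nonnegative with mean at most $2\varepsilon u(T)$, so it adds at most $4\varepsilon u(T)$ to the mean absolute error. ∎

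*Example: sticky shear layers.* The ladder can be verified in any dimension for the mechanism of Ref. [8] and for its slower variants. Let $\theta$ and $v$ be two of the coordinates, and let $\kappa\ge1$. Suppose that $\Omega\setminus\Lambda$ consists of an invariant set and the layer $0\le\theta<1/2$, $0<v<1/4$. On the layer and its preimage, let $F$ act by $\theta\mapsto\theta+v^\kappa$ and $v\mapsto v$. The dynamics is otherwise arbitrary.

Lifetimes in the layer differ from $v^{-\kappa}/2$ by less than $1$. Orbits enter through $0\le\theta<v^\kappa$, so (1) holds with $\gamma=1+1/\kappa$. Points of $B_T$ have $v<T^{-1/\kappa}$.

Given $t\in[16^\kappa,T]$, take the smallest dyadic radius $r\ge2t^{-1/\kappa}$. Then $r\le1/8$. At least $1/8$ of the box of radius $r$ around $y\in B_T$ lies in the layer with $r/2\le v\le r$. These points have lifetimes in $(4^{-\kappa-1}t,\,t)$. Thus $b=16^\kappa$ and $J=\lceil\log_2T\rceil$ suffice, and the work is $O(T\ln^6T)$ instead of $T^\gamma$.

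For hierarchical islands, a ladder corresponds to the picture of nested regions whose residence times grow by moderate factors [18]. This is a motivation and not a proof. We now show that some condition on the gaps is unavoidable.

**Theorem 3.** *Fix $1<\gamma\le2$ and $a=\gamma-1$. For all large $T$ and all $1\le H\le T/2$, there is a family of volume-preserving maps satisfying (1) with uniform constants, for which $G\le CH^{\gamma-1}$ with a cloud of $O(\ln^2T)$ points. Consider any algorithm that accesses the map only by evaluating $F$ and $F^{-1}$. If it estimates $u(T)$ within $10\%$ with probability at least $3/4$ for every member, then on some member it makes at least $cTH^{\gamma-1}$ evaluations in expectation.*

*Proof.* The maps act by piecewise translations on the first coordinate, and $\Lambda=[1/2,1)$. Let $h$ be the largest integer with $2^h\le T/(2H)$, and put $r_i=2^{-(\gamma-1)i}/4$. Define a base map as follows.

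- For $0\le i\le h$, cut $R_i=[r_{i+1},r_i)$ into $2^i$ equal intervals. Permute them cyclically together with one interval of the same length in $[1/2,3/4)$, using disjoint intervals for different $i$. Points of $R_i$ then have lifetime $2^i$.
- Cut $U=[0,r_{h+1})$ into $MT$ equal cells, where $M=\lceil H^{\gamma-1}\rceil+1$. Their length is $w\asymp T^{-\gamma}$. Permute them in $M$ cycles of length $T$.
- Fix all other points, and set aside $\lfloor1/(4w)\rfloor$ cells of length $w$ in $[3/4,1)$.

Composing with the exchange of a cell of $U$ and a cell of $[3/4,1)$ opens one cycle into excursions of lifetime $T$. Let $F_0$ contain one fixed exchange. Let $F_{e,e'}$ contain in addition the exchange of a cell $e$ in another cycle with another cell $e'\subset[3/4,1)$. Then $u(T)=w$ for $F_0$, and $u(T)=2w$ for $F_{e,e'}$. The excursions through $R_i$ have measure at most $2^{-\gamma i}/4$, so (1) holds.

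For $y\in U$, the box with dyadic radius in $[r_i,2r_i)$ contains $R_i$, which fills at least a fraction $(1-2^{1-\gamma})/4$ of it. With $J$ and $k$ suitable multiples of $\ln T$, the cloud contains all the lifetimes $1,2,\dots,2^h$ with probability at least $1-1/T$. In that event $g\le4H$. Hence $G\le(4H)^{\gamma-1}+1$.

Now choose $e$ and $e'$ uniformly, and run the algorithm on $F_0$ and on $F_{e,e'}$ with the same random numbers. The two maps, and their inverses, differ on only two cells. Each evaluation made in the run on $F_0$ hits these cells with probability at most

$$\frac1{(M-1)T}+\frac1{\lfloor1/(4w)\rfloor-1}\le\frac{C}{TH^{\gamma-1}}.$$

The outputs coincide unless such a hit occurs, yet they must differ with probability at least $1/2$. The bound follows. ∎

Theorems 2 and 3 determine the worst-case black-box cost, up to logarithms, over the whole range from $T$ to $T^\gamma$.

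### C. Standard map

The maps in Theorem 3 are discontinuous. Continuity gives a second way to save work, and it needs no ladder. We now assume that $F$ and $F^{-1}$ are Lipschitz with constant $L\ge2$, and that $\Lambda$ is a finite union of boxes. This includes the standard map

$$p'=p+\frac{K}{2\pi}\sin2\pi\theta,\qquad\theta'=\theta+p'\pmod1$$

for every $K$, with the exit strip of Ref. [1].

*Direct sampling at intensity $N$* draws a Poisson process of intensity $N$ on $F(\Lambda)$ and keeps the points in $\Gamma_T$. It costs of order $N$ steps. The number of points kept, divided by $N$, estimates $u(T)$ with variance $u(T)/N$. We will produce the same output more cheaply.

Let $A^\delta$ be the set of points within distance $\delta$ of $A$. The accessible region has *fat-fractal scaling* with exponent $\beta>0$ if

$$\mu(A^\delta\setminus A)\le C\delta^\beta\qquad\text{for all }\delta>0. \tag{6}$$

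Scaling of this type was reported numerically for area-preserving maps by Umberger and Farmer [19]. The formulation with neighbourhoods follows Ref. [20].

**Theorem 4.** *For $N\ge3$, a Poisson process of intensity $N$ on $\Gamma_T$ can be generated exactly, at the following expected costs.*

*(a) With no further hypothesis, the cost is $o(N)$ as $N,T\to\infty$. In particular, $S(T)$ can be estimated with work $o(1/S(T))$.*

*(b) If (6) and the upper bound in (1) hold, the cost is*

$$O\big(N^{1-\eta}\ln^2N+NT^{1-\gamma}\ln T\big),\qquad \frac1\eta=\frac d\beta+\frac1{\gamma-1}. \tag{7}$$

*Under (1) and (6), the work is therefore $O(T^{\gamma(1-\eta)}\ln^2T+T\ln T)$.*

Both constructions sample a thin set that the trajectories must cross, and then iterate backward and forward. This uses the turnstile picture of transport [21,10] and resembles interface sampling [22]. We partition $\Omega$ into cubic cells of side $\delta$.

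*Proof of (a).* Put

$$\delta^{-1}=\lceil N^{1/(2d)}\rceil,\qquad s=\min\Big(T,\Big\lfloor\frac{\ln N}{4d\ln L}\Big\rfloor\Big),\qquad r=L^s\delta\le N^{-1/(4d)},$$

with $N$ large enough that $s\ge1$. The set $E=F^{s-1}(\Gamma_s)$ has volume $u(s)$. It consists of the points $y$ with $F^{-s}(y)\in\Lambda$ and $F^{-j}(y)\notin\Lambda$ for $0\le j<s$.

Iterate the centre of each cell backward $s$ times. Keep the cell if its centre belongs to $E$, or if this orbit, including the centre itself, comes within $r$ of $\partial\Lambda$. If the orbit stays farther than $r$ from $\partial\Lambda$, all points of the cell visit $\Lambda$ at the same times as the centre. The union $D$ of the kept cells therefore satisfies

$$E\subset D\subset E\cup\bigcup_{j=0}^sF^j\big((\partial\Lambda)^{2r}\big),\qquad\mu(D)\le u(s)+C(s+1)r.$$

Draw a Poisson process of intensity $N$ on $D$, and test each point for membership in $E$. Follow those in $E$ forward, and keep the starting points of the excursions with $\ell\ge T$. By step 1 of Sec. II, the output has the required law. The expected cost is at most

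$$C\Big[N^{1-1/(4d)}\ln^2N+N\Big(s\,u(s)+\sum_{t\ge s}u(t)\Big)\Big].$$

Since $u$ is nonincreasing and summable, and $s\to\infty$, this is $o(N)$. ∎

For (b), we learn a set $W$ of *marked* cells that covers most of $A$. Marking the cells visited by chaotic orbits appears in Refs. [19,5]. Here we also sample exactly whatever leaves the marked cells, so the grid introduces no error.

*Proof of (b).* Initially, mark the cells that meet $\Lambda$. At all times $W$ will contain $\Lambda$, and every marked cell will meet $A$. Thus $\mu(W\setminus A)\le C\delta^\beta$. Let $X$ be the union of the excursions that are not contained in $W$.

**Step 1: sampling the excursions that leave $W$.** Let $D$ be the union of the unmarked cells within distance $L\delta/2$ of the image of the centre of a marked cell. It can be built in $O(\delta^{-d})$ steps, and it contains $F(W)\setminus W$. Since $F(A)\subset A$, we have $D\subset A^{(L+1)\delta}$. Also $D\cap A\subset X$ up to a null set. Hence

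$$\mu(D)\le C\delta^\beta+\mu(X).$$

A *probe of intensity $\nu$* draws a Poisson process of intensity $\nu$ on $D$. It iterates each point backward for as long as the orbit stays in $W\setminus\Lambda$. If the orbit stops in $\Lambda$, the point is the first point outside $W$ of an excursion, and we follow that excursion to its end. All other points are discarded. The probe therefore returns a Poisson process of intensity $\nu$ on the excursions that leave $W$.

To bound its cost, let

$$D_j=\{y\in D:F^{-1}(y),\dots,F^{-j}(y)\in W\setminus\Lambda\},\qquad j\ge1.$$

The sets $F^{-j}(D_j)$ are disjoint, because $j$ is the first exit time from $W$ of their points. Up to a null set they lie in $(W\setminus A)\cup X$. The expected number of backward iterations is thus

$$\nu\Big[\mu(D)+\sum_j\mu(D_j)\Big]\le\nu\big[\mu(D)+\mu(W\setminus A)+\mu(X)\big].$$

The forward iterations cost at most $\nu\mu(X)$. Given $W$, a probe has expected cost at most

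$$C\big[\nu\delta^\beta+\nu\mu(X)+\delta^{-d}\big]. \tag{8}$$

**Step 2: learning $W$.** Run probes with $\nu=1,2,4,\dots$ up to the largest power of two not exceeding $N$. After each probe, mark all cells visited by the excursions it returned. Then freeze $W$ and run a final probe with $\nu=N$.

Excursions contained in $W$ would mark nothing new. So $W$ has the same law as if every learning probe had drawn *all* excursions at its intensity. Before any probe of intensity $\nu\ge2$, the set $W$ is therefore distributed as if marked by a Poisson process of excursions of intensity at least $\nu/2$.

We bound $\mathbb E\mu(X)$ at that moment by a missing-mass argument in the spirit of Ref. [23]. Fix $s\ge1$, and call an excursion *short* if $\ell\le s$. For a cell $Q$, let $p_Q$ be the measure of the short excursions that visit $Q$. The cell is unmarked with probability at most $e^{-\nu p_Q/2}$. Every short excursion in $X$ visits an unmarked cell, so

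$$\mathbb E\mu(X)\le V(s)+s\sum_Qp_Q\,e^{-\nu p_Q/2}.$$

The sum runs over cells that meet $A$ but not $\Lambda$. Moreover $\sum_Qp_Q\le1$, since an excursion visits at most $\ell$ cells. These cells are of two kinds.

- If short excursions fill at least half of $Q$, then $p_Q\ge\delta^d/(2s)$. Such cells contribute at most $e^{-\nu\delta^d/(4s)}$ to the sum.
- Otherwise, at least half of $Q$ lies in $(A^\delta\setminus A)\cup\{s<\ell<\infty\}$. There are at most $2\delta^{-d}[C\delta^\beta+V(s)]$ such cells, and each contributes at most $1/\nu$.

Consequently,

$$\mathbb E\mu(X)\le V(s)+s\,e^{-\nu\delta^d/(4s)}+\frac{2s}{\nu\delta^d}\big[C\delta^\beta+V(s)\big].$$

Choose $s=\nu\delta^d/(8\ln N)$. By (2),

$$\mathbb E\mu(X)\le C\big(\delta^\beta+s^{1-\gamma}+N^{-1}\big),$$

and this bound is trivial if $s<1$. Insert it in (8), and use $\nu\le N$ and $\gamma\le2$. Every probe then costs at most

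$$C\big[N\delta^\beta+N(N\delta^d)^{1-\gamma}\ln N+\delta^{-d}\big]. \tag{9}$$

Take $\delta^{-1}=\lceil N^{\eta/\beta}\rceil$. Then $\delta^\beta\asymp N^{-\eta}$, $N\delta^d\asymp N^{\eta/(\gamma-1)}$ and $\delta^{-d}\le CN^{1-\eta}$. The $O(\ln N)$ probes together cost $O(N^{1-\eta}\ln^2N)$.

**Step 3: assembling the output.** From the final probe, keep the excursions with $\ell\ge T$ whose first $T$ points are not all in $W$.

Independently, draw a Poisson process of intensity $N/T$ on $W$. For each of its points that lies in $B_T$, keep the excursion through it if its first $T$ points all lie in $W$. Each of the $T$ positions contributes intensity $N/T$, so these excursions also appear with intensity $N$.

Given $W$, the starting points form two independent Poisson processes of intensity $N$ on complementary parts of $\Gamma_T$. Their union has the required law, whatever $W$ is. By (2), the second process costs at most

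$$C\frac NT\Big[T\mu(W\setminus A)+1+\int_A\min(\ell,T)\,d\mu\Big]\le C\big[N\delta^\beta+NT^{1-\gamma}\ln T\big].$$

This proves (7). Taking $N=1/u(T)$ gives the statement about work. ∎

The scaling hypotheses affect only the cost, and the output is exact even if they fail. Nor must the exponents be known: by (9), the fixed choice $\delta\asymp N^{-1/(2d)}$ already saves a power. As an illustration, $d=2$, $\gamma=3/2$ and $\beta=1/2$ give $\eta=1/6$. The work then falls from $T^{3/2}$ to $T^{5/4}$, up to logarithms.

## IV. Conclusions

The vanishing acceptance rate found in Ref. [1] can be bypassed by sampling long trajectories from their interior. Volume preservation supplies the exact weights, and the remaining difficulty is the time spent inside islands. Watching a cloud of neighbours reduces the work to $TG$, up to logarithms, in any dimension, and this is optimal for black-box methods. For smooth maps, sampling the exits of a learned covering gives a further method that does not depend on the gaps.

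For the standard map itself, the unconditional statements are that the samplers are unbiased and that work $o(1/S(T))$ is attainable. A gain by a power of $T$ requires (1) and (6), and our nearly linear bound requires (1) and a ladder. We have not proved these properties for that map, and we report no simulations. The quantity $G$ can be estimated from the output of the cloud sampler, which gives a direct numerical test. Whether the exponent $\eta$ is optimal for smooth maps remains open.

## Appendix: Distortion estimates

We derive (4). With $w=\zeta_n^{z-1}\in(0,1]$,

$$\zeta_n^{1-z}-\zeta_{n-1}^{1-z}=\frac{1-(1+w)^{1-z}}{w}.$$

The right side lies between two positive constants, so $\zeta_n\asymp(n+1)^{-\gamma}$. Every branch of $\Phi$ includes an iteration in $[\zeta_1,1)$, so $\Phi'\ge F'(\zeta_1)>1$.

Let $P_k=[\zeta_k,\zeta_{k-1})$. Since $\zeta_{k-1}\le2\zeta_k$, we have $F''/F'\le C\zeta_k^{z-2}$ on $P_k$, and

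$$\sum_k\zeta_k^{z-2}|P_k|\le C\int_0^1x^{z-2}dx<\infty.$$

For $x,x'\in P_n$, let $d_k$ be the distance between their iterates in $P_k$. Then

$$\Big|\ln\frac{\Phi'(x)}{\Phi'(x')}\Big|\le C\sum_{k\le n}\zeta_k^{z-2}d_k.$$

The inequality $d_k\le|P_k|$ shows that all branches of $\Phi$ have uniformly bounded distortion. Applied to $F^k:P_k\to[0,1)$, this gives $d_k\le C|P_k|\,|\Phi(x)-\Phi(x')|$. The logarithm is therefore at most $C|\Phi(x)-\Phi(x')|$.

Along $i$ iterations of the uniformly expanding map $\Phi$, these bounds sum to a convergent geometric series. Hence $\Phi^i$ has uniformly bounded distortion on each cylinder $I$ of rank $i$. Since $\Phi^i(I)=[0,1)$, the mean value theorem gives the last estimate in (4).

## References

[1] J. C. Leitão, J. M. V. P. Lopes and E. G. Altmann, *Taming chaos to sample rare events: the effect of weak chaos*, arXiv:1904.07097.

[2] J. C. Leitão, J. M. V. P. Lopes and E. G. Altmann, *Importance sampling of rare events in chaotic systems*, arXiv:1701.06265.

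[3] C. F. F. Karney, Physica D **8**, 360 (1983).

[4] G. Cristadoro and R. Ketzmerick, Phys. Rev. Lett. **100**, 184101 (2008).

[5] K. M. Frahm and D. L. Shepelyansky, Eur. Phys. J. B **86**, 322 (2013).

[6] D. L. Shepelyansky, Phys. Rev. E **82**, 055202 (2010).

[7] S. Lange, A. Bäcker and R. Ketzmerick, EPL **116**, 30002 (2016).

[8] E. G. Altmann, A. E. Motter and H. Kantz, Phys. Rev. E **73**, 026207 (2006).

[9] M. Kac, Bull. Amer. Math. Soc. **53**, 1002 (1947).

[10] J. D. Meiss, *Thirty years of turnstiles and transport*, arXiv:1501.04364.

[11] G. M. Rotskoff and E. Vanden-Eijnden, Phys. Rev. Lett. **122**, 150602 (2019).

[12] A. Thin et al., *NEO: Non equilibrium sampling on the orbit of a deterministic transform*, arXiv:2103.10943.

[13] M. Demers and B. Fernandez, *Escape rates and singular limiting distributions for intermittent maps with holes*, arXiv:1410.4995.

[14] S. Asmussen and D. P. Kroese, Adv. Appl. Probab. **38**, 545 (2006); P. Dupuis, K. Leder and H. Wang, ACM Trans. Model. Comput. Simul. **17**, 14 (2007).

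[15] M. Thaler, Israel J. Math. **37**, 303 (1980).

[16] D. Sweet, H. E. Nusse and J. A. Yorke, Phys. Rev. Lett. **86**, 2261 (2001).

[17] C.-H. Rhee and P. W. Glynn, Oper. Res. **63**, 1026 (2015).

[18] J. D. Meiss and E. Ott, Physica D **20**, 387 (1986).

[19] D. K. Umberger and J. D. Farmer, Phys. Rev. Lett. **55**, 661 (1985).

[20] C. Grebogi, S. W. McDonald, E. Ott and J. A. Yorke, Phys. Lett. A **110**, 1 (1985).

[21] R. S. MacKay, J. D. Meiss and I. C. Percival, Physica D **13**, 55 (1984).

[22] T. S. van Erp, D. Moroni and P. G. Bolhuis, J. Chem. Phys. **118**, 7762 (2003).

[23] I. J. Good, Biometrika **40**, 237 (1953).
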